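\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\x}{\boldsymbol{x}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}

\title[Shannon's theorem and the approximation criteria]{Short proofs of Shannon's theorem and the approximation criteria for locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J50, 60G50, 22D05}

\begin{document}

\begin{abstract}
We give short proofs of three theorems of Forghani and Tiozzo about random walks on locally compact groups: their Shannon--McMillan--Breiman theorem, and the ray and strip criteria for the Poisson boundary. The first follows from a telescoping sum and a reverse martingale. This argument replaces their lower limit by a limit and needs no bound on the density. The two criteria follow from one integral inequality, with no use of Shannon's theorem, stopping times or moment conditions.
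\end{abstract}

\maketitle

\section{Introduction}

The \emph{Poisson boundary} $(\partial G,\nu)$ of a random walk on a group $G$ records the behaviour of sample paths at infinity and represents the bounded harmonic functions. Geometry often supplies a quotient of it, called a $\mu$-boundary, and one then has to decide whether this quotient is the whole boundary. For countable groups the standard tools are the \emph{ray} and \emph{strip} criteria of Kaimanovich \cite{Ka85,Ka}. Forghani and Tiozzo \cite{FT} extended both criteria to locally compact groups, by way of a weak Shannon--McMillan--Breiman theorem. Our aim is to prove these three results more simply. In each case the shorter proof also needs fewer hypotheses.

Throughout, $G$ is a locally compact second countable group with left Haar measure $m$, and $\mu$ is a Borel probability measure on $G$. The random walk is $x_n:=g_1\cdots g_n$, where the increments $g_i$ are independent with law $\mu$.

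\subsection{The Shannon--McMillan--Breiman theorem}

If $\mu\ll m$, let $\rho_n$ be the density of $\mu^{*n}$, and let $H_n:=-\int\log\rho_n\,d\mu^{*n}$ be its differential entropy.

\begin{theorem}[Shannon--McMillan--Breiman theorem]\label{T:SMB}
Suppose that $\mu\ll m$ and that $H_1$ and $H_2$ are finite. Then every $H_n$ is finite, and
$$-\frac1n\log\rho_n(x_n)\longrightarrow h(\nu)$$
almost surely and in $L^1$, the limit being the Furstenberg entropy of $(\partial G,\nu)$.
\end{theorem}

This contains \cite[Theorem 1.1]{FT}, which gives the value of the lower limit when $\rho_1$ is bounded and all $H_n$ are finite. The problem of finding such a theorem was raised by Derriennic \cite[p.~278]{De}.

The proof in \cite{FT} compares $\rho_n(x_n)$ with a Radon--Nikodym cocycle on the boundary, and obtains the two inequalities by different arguments. We compare $\rho_n(g_1\cdots g_n)$ with $\rho_{n-1}(g_2\cdots g_n)$ instead. After a change of measure these ratios form a reverse martingale, and their logarithms telescope. The boundary plays no part in the proof of convergence. To name the limit we use, as \cite{FT} does, Derriennic's identity $\lim H_n/n=h(\nu)$.

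\subsection{Geometric criteria}

The measure $\mu$ is \emph{spread-out} if some convolution power of it is not singular with respect to $m$. A metric on $G$ is \emph{temperate} if, for some $c>0$, all balls of radius $r$ have Haar measure at most $ce^{cr}$. We write $x_\infty^\lambda$ for the point of a $\mu$-boundary $(B,\lambda)$ determined by the path $(x_n)$.

\begin{theorem}[Ray approximation]\label{T:ray}
Let $\mu$ be spread-out, let $d$ be a temperate metric on $G$, and let $(B,\lambda)$ be a $\mu$-boundary. If some sequence of maps $\pi_n:B\to G$ satisfies
$$\frac1n\,d\big(x_n,\pi_n(x_\infty^\lambda)\big)\longrightarrow0\quad\text{in probability},$$
then $(B,\lambda)$ is the Poisson boundary.
\end{theorem}

A \emph{gauge} is an increasing sequence of sets $(\g_k)_{k\ge1}$ with union $G$. We put $|g|:=\min\{k:g\in\g_k\}$, and we write $\check\mu$ for the law of $g_1^{-1}$.

\begin{theorem}[Strip approximation]\label{T:strip}
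Let $\mu$ be spread-out, let $(\g_k)$ be a gauge, and let $(B_-,\lambda_-)$ and $(B_+,\lambda_+)$ be a $\check\mu$-boundary and a $\mu$-boundary. Let $S(b_-,b_+)\subseteq G$ be a measurable $G$-equivariant family of sets which contain $e$ with positive $\lambda_-\otimes\lambda_+$-probability. If, for almost every pair $(b_-,b_+)$,
\begin{equation}\label{E:thin}
\frac1n\log^+m\big(S(b_-,b_+)\cap\g_{|x_n|}\big)\longrightarrow0\quad\text{in probability},
\end{equation}
then $(B_+,\lambda_+)$ is the Poisson boundary.
\end{theorem}

These contain \cite[Theorems 1.2 and 1.3]{FT}, where $\mu$ must also have finite first moment and the gauge must be sub-additive and temperate. In that paper, Shannon's theorem first yields an entropy criterion for bounded densities. A stopping time then produces a new walk with bounded density. One has to show that the new walk has the same boundary, that its moment and differential entropies are finite, and that it inherits the approximation property. We need none of these steps, because Lemma \ref{L:key} below applies directly to the original walk.

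\subsection{Applications}

The applications in \cite{FT} to nonpositively curved spaces and horocyclic products are derived there from the two criteria, and we do not repeat them. The case of finite logarithmic moment, which according to \cite[Section 1.4]{FT} the stopping time method does not reach, is now also covered.

\begin{corollary}\label{C:log}
In Theorem \ref{T:strip}, condition \eqref{E:thin} holds if $|gh|\le|g|+|h|$ for all $g,h$, the integral $\int\log|g|\,d\mu(g)$ is finite, and for almost every pair $m(S(b_-,b_+)\cap\g_k)$ is bounded by a polynomial in $k$.
\end{corollary}

\subsection{Historical remarks}

For countable groups, Theorem \ref{T:SMB} was deduced from the subadditive ergodic theorem by Derriennic \cite{De80} and Kaimanovich--Vershik \cite{KV}. Kaimanovich--Woess \cite{KW} proved it, together with both criteria, for homogeneous Markov chains on countable sets. The argument of \cite{FT} draws on Algoet--Cover \cite{AC}. Forghani--Nguyen \cite{FN} later obtained a true limit for compactly supported walks on compactly generated groups of subexponential growth.

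Section \ref{S:SMB} follows the plan of Breiman's proof for stationary processes \cite{Br}, whose last step is Maker's ergodic theorem \cite{Ma}. Barron \cite{Ba} carried out this plan for stationary processes with densities, by showing that the logarithms of the densities are dominated in $L^1$. Lemma \ref{L:mart} is a reverse-time estimate of the same kind. The ratios to which we apply it are classical in the discrete case \cite{KV}, and the means of their logarithms are the mutual informations studied in \cite{De}. Our observation is that, with these ratios, Breiman's plan works for the non-stationary sequence $(x_n)$.

In Section \ref{S:max}, Lemma \ref{L:gap} is a form of the maximal entropy property of the Poisson boundary (\cite[Theorem 3.2]{KV}, \cite[p.~268]{De}), which we prove without assuming finite entropy. Lemma \ref{L:key} is modelled on \cite[Lemma 3.3]{FT}, from which we take the idea of evaluating the derivative shortly before time $n$ and integrating it out. The change is to do this relative to a $\mu$-boundary and on an arbitrary set. The passage from strips to small sets in Section \ref{S:approx} is Kaimanovich's \cite[Theorem 6.4]{Ka}.

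\section{Boundaries and entropies}\label{S:prelim}

\subsection{Boundaries}

Let $(\Omega,\PP)$ be the space of sample paths $\x=(x_n)_{n\ge1}$, where $\Omega=G^{\mathbb N}$, and let $\EE$ denote expectation under $\PP$. The map $(U\x)_n:=x_1^{-1}x_{n+1}$ shifts the increments, so it preserves $\PP$ and is ergodic. Maps, metrics and gauges are assumed to be Borel. A family of sets $A(b)\subseteq G$ is \emph{measurable} if $\{(g,b):g\in A(b)\}$ is Borel.

As usual, we realize boundaries as standard Borel $G$-spaces. The Poisson boundary comes with a map $\x\mapsto x_\infty\in\partial G$, of law $\nu$, such that $x_\infty=x_n(U^n\x)_\infty$ almost surely. A \emph{$\mu$-boundary} $(B,\lambda)$ is the image of $(\partial G,\nu)$ under an equivariant map $\phi$, and $x_\infty^\lambda:=\phi(x_\infty)$. It is the Poisson boundary exactly when every bounded function of $x_\infty$ is almost surely equal to a function of $x^\lambda_\infty$. Since $U^n\x$ is independent of $x_1,\dots,x_n$,
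\begin{equation}\label{E:cond}
\text{the law of $x_\infty^\lambda$ given $x_1,\dots,x_n$ is $x_n\lambda$.}
\end{equation}
In particular $\lambda$ is stationary: $\mu^{*n}*\lambda=\lambda$.

\subsection{Entropies}

The \emph{Furstenberg entropy} of the Poisson boundary is $h(\nu):=\EE\log\frac{dx_1\nu}{d\nu}(x_\infty)$. When $\mu\ll m$, we say that $H_n$ is \emph{finite} if $\log\rho_n(x_n)\in L^1(\PP)$. The following statement about means is the only result of entropy theory that we quote. It is used once, in the last line of Section \ref{S:SMB}.

\begin{theorem}[Derriennic \cite{De}]\label{T:De}
If $\mu\ll m$ and every $H_n$ is finite, then $H_n/n\to h(\nu)$.
\end{theorem}

\section{The Shannon--McMillan--Breiman theorem}\label{S:SMB}

Assume the hypotheses of Theorem \ref{T:SMB}. Put $J_0:=0$, and for $n\ge1$ put $J_n:=-\log\rho_n(x_n)$ and $f_n:=J_n-J_{n-1}\circ U$. These functions are almost surely finite, $f_1$ and $f_2$ are integrable, and
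\begin{equation}\label{E:tele}
J_n=\sum_{k=0}^{n-1}f_{n-k}\circ U^k.
\end{equation}

\begin{lemma}\label{L:mart}
The sequence $(f_n)$ converges $\PP$-almost surely, and $\sup_n|f_n|\in L^1(\PP)$.
\end{lemma}

\begin{proof}
Let $\QQ$ be the law of a sample path in which the single coordinate $x_1$ has been replaced by an independent copy. For $n\ge2$ consider the decreasing $\sigma$-algebras $\F_n:=\sigma(x_1,x_n,x_{n+1},\dots)$, the first of which contains all Borel sets. With respect to $\mu\otimes m$, the pair $(x_1,x_n)$ has density $\rho_{n-1}(x_1^{-1}x_n)$ under $\PP$ and $\rho_n(x_n)$ under $\QQ$. Under both measures, the increments after time $n$ are independent of this pair and have law $\mu^{\mathbb N}$. Hence
$$M_n:=\frac{d\PP|_{\F_n}}{d\QQ|_{\F_n}}=\frac{\rho_{n-1}(x_1^{-1}x_n)}{\rho_n(x_n)},\qquad\text{and}\qquad f_n=\log M_n\quad\PP\text{-a.s.}$$
Thus $M_n=\EE_{\QQ}[M_2\mid\F_n]$ is a reverse martingale. It converges $\QQ$-almost surely, and so $\PP$-almost surely.

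For $s>0$ we have the maximal inequalities
$$\QQ\big(\sup\nolimits_nM_n>s\big)\le1/s,\qquad\PP\big(\inf\nolimits_nM_n<s\big)\le s.$$
The first is Doob's. For the second, split the event $\{\min_{2\le n\le N}M_n<s\}$ according to the largest $n\le N$ with $M_n<s$. The $n$th piece $E_n$ lies in $\F_n$, so $\PP(E_n)\le s\,\QQ(E_n)$. Sum over $n$ and let $N\to\infty$.

Since $\PP\le e^t\QQ$ on the set $\{M_2\le e^t\}$, the two inequalities give
$$\PP\Big(\sup_{n\ge2}|f_n|>2t\Big)\le\PP(f_2>t)+e^t\cdot e^{-2t}+e^{-2t}.$$
The right side is integrable over $t>0$. So $\sup_n|f_n|\in L^1(\PP)$, and in particular $\lim_n f_n$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:SMB}]
Let $f:=\lim_nf_n$ and $D_N:=\sup_{n>N}|f_n-f|$. By Lemma \ref{L:mart} these functions are integrable, and $\EE D_N\to0$ by dominated convergence. By \eqref{E:tele}, every $J_n$ is integrable, and for $n>N$
$$\bigg|\frac{J_n}n-\frac1n\sum_{k=0}^{n-1}f\circ U^k\bigg|\le\frac1n\sum_{k=0}^{n-1}D_N\circ U^k+\frac1n\sum_{k=n-N}^{n-1}D_0\circ U^k.$$
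By Birkhoff's theorem the three normalized sums tend to $\EE f$, $\EE D_N$ and $0$ respectively, almost surely and in $L^1$. Letting $N\to\infty$ shows that $J_n/n\to\EE f$ in both senses. Taking expectations, $\EE f=\lim_nH_n/n$, which is $h(\nu)$ by Theorem \ref{T:De}.
\end{proof}

\section{Maximality of a boundary}\label{S:max}

The rest of the paper is independent of Section \ref{S:SMB} and Theorem \ref{T:De}. Let $\mu$ be spread-out and let $(B,\lambda)$ be a $\mu$-boundary. We show that, unless $B$ is the Poisson boundary, knowing $x_\infty^\lambda$ does not confine $x_n$ to a set of subexponential Haar measure.

\subsection{Radon--Nikodym derivatives}

We begin with two standard facts. Let $\Sigma:=\bigcup_{n\ge1}\operatorname{supp}\mu^{*n}$. This is a semigroup which almost surely contains every $x_n$.

\begin{lemma}\label{L:spread}
\textup{(1)} For every $\epsilon>0$ there are $j\ge1$, $C<\infty$ and a Borel set $L\subseteq G$ with $\mu^{*j}(L)>1-\epsilon$ and $\mu^{*j}|_L\le Cm$.

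\textup{(2)} For every $g\in\Sigma$ we have $g\lambda\ll\lambda$.
\end{lemma}

\begin{proof}
(1) A convolution is absolutely continuous as soon as one factor is. So the mass of the singular part of $\mu^{*j}$ is submultiplicative in $j$, and it is less than $\epsilon$ for some $j$. To obtain $L$, remove from $G$ a Haar null set carrying the singular part, and also the set where the density of the remaining part exceeds a large constant $C$.

(2) Suppose $\lambda(E)=0$ and put $u(g):=g\lambda(E)$. By stationarity, $u(g)=\int u(gy)\,d\mu^{*n}(y)$ for all $n$. Hence $u$ is uniformly within $\epsilon$ of $g\mapsto\int_Lu(gy)\,d\mu^{*j}(y)$, which is continuous because translation is continuous in $L^1(m)$. So $u$ is continuous. As $u\ge0$ and $\int u\,d\mu^{*n}=u(e)=0$ for all $n$, it vanishes on $\Sigma$.
\end{proof}

Fix a jointly Borel version $K^\lambda(g,b)$ of $\frac{dg\lambda}{d\lambda}(b)$ on $\Sigma\times B$, and set $K^\lambda_n:=K^\lambda(x_n,x_\infty^\lambda)$. By \eqref{E:cond}, $0<K_n^\lambda<\infty$ almost surely. Stationarity gives
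\begin{equation}\label{E:one}
\int K^\lambda(y,b)\,d\mu^{*n}(y)=1\quad\text{for $\lambda$-a.e. }b,
\end{equation}
and the chain rule $K^\lambda(gy,b)=K^\lambda(g,b)K^\lambda(y,g^{-1}b)$ gives
\begin{equation}\label{E:cocycle}
K^\lambda_{n+j}=K^\lambda_n\cdot(K^\lambda_j\circ U^n)\quad\text{a.s.}
\end{equation}
All of this applies in particular to $\lambda=\nu$.

\begin{lemma}\label{L:gap}
If $(B,\lambda)$ is not the Poisson boundary, then $\frac1n\log(K_n^\nu/K_n^\lambda)$ converges almost surely to a constant $\Delta\in(0,\infty]$.
\end{lemma}

\begin{proof}
Let $R:=K_1^\lambda/K_1^\nu$. By \eqref{E:cond}, $\EE R\le\iint K^\lambda(g,\phi(z))\,d\nu(z)\,d\mu(g)=1$. We have $-\log R\ge1-R$, with equality only where $R=1$. So $\Delta:=\EE[-\log R]$ is well defined in $[0,\infty]$, and it vanishes only if $R=1$ almost surely. Convergence to $\Delta$ follows from \eqref{E:cocycle} and Birkhoff's theorem.

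Suppose that $\Delta=0$, so that $K_n^\nu=K_n^\lambda$ almost surely for all $n$. Then for $\mu^{*n}$-a.e.\ $g$, the probability densities $K^\nu(g,\cdot)$ and $K^\lambda(g,\phi(\cdot))$ on $(\partial G,\nu)$ agree almost everywhere on the set where the first is positive, and hence almost everywhere. If $F$ is a bounded function of $x_1,\dots,x_n$, then by \eqref{E:cond} and Bayes' formula
$$\EE[F\mid x_\infty=z]=\EE\big[F\,K^\nu(x_n,z)\big]=\EE\big[F\,K^\lambda(x_n,\phi(z))\big].$$
Thus $\EE[F\mid x_\infty]$ is a function of $x_\infty^\lambda$. By density the same holds for all $F\in L^1(\PP)$, including bounded functions of $x_\infty$. So $(B,\lambda)$ is the Poisson boundary.
\end{proof}

\subsection{The criterion}

The next inequality bounds nearly the same ratio in terms of Haar measure.

\begin{lemma}\label{L:key}
Suppose that $\mu^{*j}|_L\le Cm$. Then for every $n>j$ and every Borel set $A\subseteq G\times B$,
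$$\EE\bigg[\frac{K^\nu_{n-j}}{K^\lambda_n}\,1_L(x_{n-j}^{-1}x_n)\,1_A(x_n,x_\infty^\lambda)\bigg]\le C\,(m\otimes\lambda)(A).$$
\end{lemma}

\begin{proof}
Given $x_{n-j}=y$, the law of $x_n$ restricted to $yL$ is a left translate of $\mu^{*j}|_L$, so it is at most $Cm$. By \eqref{E:cond}, the expectation is therefore at most
$$C\int_\Sigma\int_{\partial G}\bigg(\int K^\nu(y,z)\,d\mu^{*(n-j)}(y)\bigg)\frac{1_A(g,\phi(z))}{K^\lambda(g,\phi(z))}\,dg\nu(z)\,dm(g).$$
The inner integral equals $1$ for $g\nu$-a.e.\ $z$, by \eqref{E:one} and Lemma \ref{L:spread}(2). Since $\phi$ sends $g\nu$ to $g\lambda=K^\lambda(g,\cdot)\lambda$, what remains is at most $C\,(m\otimes\lambda)(A)$.
\end{proof}

\begin{theorem}[Maximality criterion]\label{T:crit}
Let $\mu$ be spread-out, and let $(B,\lambda)$ be a $\mu$-boundary which is not the Poisson boundary. Then there is $\delta>0$ with the following property. If $A_n(b)\subseteq G$ are measurable families with $\limsup_n\frac1n\log m(A_n(b))<\delta$ for $\lambda$-a.e.\ $b$, then
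$$\PP\big(x_n\in A_n(x_\infty^\lambda)\big)\longrightarrow0.$$
\end{theorem}

\begin{proof}
Choose $0<\delta<\Delta/2$, with $\Delta$ as in Lemma \ref{L:gap}. Replace $A_n(b)$ by the empty set whenever $m(A_n(b))>e^{\delta n}$; this changes the probability in question by $o(1)$. Given $\epsilon>0$, take $j,C,L$ from Lemma \ref{L:spread}. Lemma \ref{L:key} with $A=\{(g,b):g\in A_n(b)\}$ and Markov's inequality give
$$\PP\big(x_n\in A_n(x_\infty^\lambda)\big)\le\PP\big(x_{n-j}^{-1}x_n\notin L\big)+\PP\big(K^\nu_{n-j}/K^\lambda_n<e^{2\delta n}\big)+Ce^{\delta n}e^{-2\delta n}.$$
The first term is less than $\epsilon$. By \eqref{E:cocycle}, the law of $K_n^\nu/K^\nu_{n-j}=K_j^\nu\circ U^{n-j}$ does not depend on $n$, so the second term tends to $0$ by Lemma \ref{L:gap}. The third term tends to $0$ as well, and $\epsilon$ was arbitrary.
\end{proof}

\section{Approximation criteria}\label{S:approx}

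\subsection{Ray approximation}

\begin{proof}[Proof of Theorem \ref{T:ray}]
Suppose that $(B,\lambda)$ is not the Poisson boundary. Take $\delta$ from Theorem \ref{T:crit}, and let $c$ be the constant of the temperate metric. Let $A_n(b)$ be the ball of radius $\delta n/(2c)$ about $\pi_n(b)$. Then $m(A_n(b))\le ce^{\delta n/2}$, while $\PP(x_n\in A_n(x_\infty^\lambda))\to1$ by hypothesis. This contradicts Theorem \ref{T:crit}.
\end{proof}

\subsection{Strip approximation}

\begin{proof}[Proof of Theorem \ref{T:strip}]
Let $p>0$ be the probability that $e\in S(b_-,b_+)$. Write $\xi:=x_\infty^{\lambda_+}$, and choose $b_-$ with law $\lambda_-$, independently of the walk. Then $x_n^{-1}b_-$ has law $\check\mu^{*n}*\lambda_-=\lambda_-$. The point $x_n^{-1}\xi=\xi\circ U^n$ is independent of it and has law $\lambda_+$. By equivariance, the event $x_n\in S(b_-,\xi)$ therefore has probability $p$ for every $n$.

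Let $r_n\ge1$ be the least integer with $\PP(|x_n|>r_n)\le p/2$, and put $A_n(b_-,b_+):=S(b_-,b_+)\cap\g_{r_n}$. Then
\begin{equation}\label{E:half}
\int\PP\big(x_n\in A_n(b_-,\xi)\big)\,d\lambda_-(b_-)\ge p/2\quad\text{for all }n.
\end{equation}
By minimality of $r_n$, we have $\g_{r_n}\subseteq\g_{|x_n|}$ with probability greater than $p/2$. So \eqref{E:thin} forces the numerical sequence $\frac1n\log^+m(A_n(b_-,b_+))$ to tend to $0$, for almost every pair. If $(B_+,\lambda_+)$ were not the Poisson boundary, Theorem \ref{T:crit} would apply to $A_n(b_-,\cdot)$ for almost every $b_-$. The integral in \eqref{E:half} would then tend to $0$ by dominated convergence, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:log}]
By the Borel--Cantelli lemma, $\log|g_n|=o(n)$ almost surely. Since $|x_n|\le n\max_{i\le n}|g_i|$, also $\log|x_n|=o(n)$ almost surely, and the polynomial bound gives \eqref{E:thin}.
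\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} P.~H. Algoet and T.~M. Cover, \emph{A sandwich proof of the Shannon--McMillan--Breiman theorem}, Ann. Probab. \textbf{16} (1988), 899--909.

\bibitem{Ba} A.~R. Barron, \emph{The strong ergodic theorem for densities: generalized Shannon--McMillan--Breiman theorem}, Ann. Probab. \textbf{13} (1985), 1292--1303.

\bibitem{Br} L. Breiman, \emph{The individual ergodic theorem of information theory}, Ann. Math. Statist. \textbf{28} (1957), 809--811.

\bibitem{De80} Y. Derriennic, \emph{Quelques applications du th\'eor\`eme ergodique sous-additif}, Ast\'erisque \textbf{74} (1980), 183--201.

\bibitem{De} Y. Derriennic, \emph{Entropie, th\'eor\`emes limite et marches al\'eatoires}, in: Probability Measures on Groups VIII, Lecture Notes in Math. 1210, Springer, 1986, 241--284.

\bibitem{FN} B. Forghani and M. Nguyen, \emph{Strong Shannon--McMillan--Breiman's theorem for locally compact groups}, Canad. Math. Bull. \textbf{66} (2023).

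\bibitem{FT} B. Forghani and G. Tiozzo, \emph{Shannon's theorem for locally compact groups}, Ann. Probab. \textbf{50} (2022), 61--89. Statements and numbering are quoted from arXiv:1812.07292.

\bibitem{Ka85} V.~A. Kaimanovich, \emph{An entropy criterion for maximality of the boundary of random walks on discrete groups}, Soviet Math. Dokl. \textbf{31} (1985), 193--197.

\bibitem{Ka} V.~A. Kaimanovich, \emph{The Poisson formula for groups with hyperbolic properties}, Ann. of Math. (2) \textbf{152} (2000), 659--692.

\bibitem{KV} V.~A. Kaimanovich and A.~M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem{KW} V.~A. Kaimanovich and W. Woess, \emph{Boundary and entropy of space homogeneous Markov chains}, Ann. Probab. \textbf{30} (2002), 323--363.

\bibitem{Ma} P.~T. Maker, \emph{The ergodic theorem for a sequence of functions}, Duke Math. J. \textbf{6} (1940), 27--30.

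\end{thebibliography}

\end{document}
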